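\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Periodic minimizers in 1D local mean field theory\\ by Dirichlet bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giuliani, Lebowitz and Lieb on 1D free-energy functionals
with a double-well local term and a completely monotone repulsion. The repulsive energy is written
as a supremum over trial potentials. Requiring these potentials to vanish at the nodes of the
profile gives the sharp lower bound in one step, with no reflection positivity and no induction. The
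same formula provides the other estimates that the theorem needs. Four details of the original
statement have to be amended, as we show by examples.
\end{abstract}

\section{Introduction}

We study a continuum model on the line in which a short range attraction favors one of two uniform
phases, while a long range repulsion favors mixing them. Models of this kind describe stripes in
magnetic films and in diblock copolymers, and one wants to know whether the least energy is achieved
by a periodic profile. For special kernels, or for a small gradient term, this was shown in
\cite{Mu,AM,CO}. Giuliani, Lebowitz and Lieb \cite{GLL} treated every bounded, summable, completely
monotone kernel, at every coupling strength. They proved that the ground state energy per unit length
is obtained by minimizing over profiles made of a single bump repeated with alternating signs.

Their proof rests on a chessboard estimate, which they derive from reflection positivity \cite{FILS},
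following their work on lattice models \cite{GLL06,GLL07}. The derivation is an induction on the
number of nodes, with separate even and odd cases. Both its first step and its odd case involve an
infinite sequence of reflections. Later papers on related functionals use the same method
\cite{GM,GR,DKR}.

In this paper we replace that argument by the fact that a supremum decreases when it is taken over a
smaller set. The kernel is a mixture of the Green's functions of $-d^2/dx^2+\alpha^2$, so the
interaction energy is a mixture of suprema over potentials $u$. If $u$ is forced to vanish at the
nodes of the profile, the nodal intervals decouple, and each contributes exactly the energy of its own
alternating repetition. The device is the classical Dirichlet bracketing
\cite[Section XIII.15]{RS}. The same formula shows how the energy behaves under truncation and
dilation, so we need neither sums over images nor a superadditivity argument.

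Section 2 describes the model and states the results, and Section 3 proves them. Section 4 contains
the examples that force our amendments to the statement in \cite{GLL}. Related work is discussed in
Section 5. An appendix treats the Euler--Lagrange equation when $F'$ exists but is discontinuous, a
case which the bootstrap argument of \cite{GLL} does not reach. Only textbook facts about $H^1$
functions of one variable are used.

\section{The model and the results}

The interaction is
\begin{equation}
v(x)=\lambda\int_{(0,\infty)}\nu(d\alpha)\,e^{-\alpha|x|},\qquad
m\equiv\int_\R v=2\lambda\int\frac{\nu(d\alpha)}{\alpha}<\infty,
\end{equation}
where $\lambda>0$ and $\nu$ is a probability measure. The local free energy $F:\R\to[0,\infty]$ is an
even Borel function with $F(\pm1)=0$ and $0<F(t)<\infty$ for $|t|<1$. No continuity or growth is
required. We write
\[
K_J(\phi)=\int_J\big[(\phi')^2+F(\phi)\big]\,dx .
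\]
We assume that one can pass from $0$ to $1$ at finite cost: there is a
$\rho\in H^1_{\rm loc}([0,\infty))$ with
\begin{equation}\label{wall}
0\le\rho\le1,\qquad\rho(0)=0,\qquad\rho(x)=1\ \text{ for large }x,\qquad
\kappa\equiv2K_{(0,\infty)}(\rho)<\infty .
\end{equation}
If $F$ is bounded, or merely integrable, on $[0,1]$, then $\rho(x)=\min\{x,1\}$ will do.

\head{Definition 1.} {\it For $\phi\in H^1([a,b])$ let
\[
\EE^{\rm F}_{a,b}(\phi)=K_{(a,b)}(\phi)+\int_a^b\!\!\int_a^b\phi(x)v(x-y)\phi(y)\,dx\,dy .
\]
Let $E^{\rm F}_L$ and $E^{\rm D}_L$ be the infima of $\EE^{\rm F}_{0,L}$ over $H^1([0,L])$ and over
$H^1_0([0,L])$, respectively. If $E^{\rm F}_L/L$ and $E^{\rm D}_L/L$ have a common limit as
$L\to\infty$, it is called the {\bf specific ground state free energy} $e_0$.}

\head{Definition 2.} {\it A bounded $\phi_0\in H^1_{\rm loc}(\R)$ is an {\bf infinite volume ground
state} if, for every interval $[a,b]$, it minimizes
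\[
\EE_{a,b}(\psi)=\EE^{\rm F}_{a,b}(\psi)
+2\int_a^b dx\int_{\R\setminus[a,b]}dy\;\psi(x)v(x-y)\psi(y)
\]
among the $\psi\in H^1_{\rm loc}(\R)$ that equal $\phi_0$ outside $[a,b]$.}

\head{Definition 3.} {\it For $f\in H^1_0([0,T])$, let $\varphi[f]$ be the odd, $2T$-periodic
extension of $f$. Put
\[
e_\infty(f)=\lim_{L\to\infty}\frac{\EE^{\rm F}_{-L,L}(\varphi[f])}{2L},\qquad
e_T=\inf_{f\in\CC_T}e_\infty(f),
\]
where $\CC_T=\{f\in H^1_0([0,T]):f\ge0\}$. Finally, let
$\CC_\infty=\{f\in H^1_{\rm loc}(\R):0\le f\le1\}$.}

\head{Theorem 1 (Ground state energy and optimal profiles).} {\it
\begin{enumerate}
\item[(a)] The limit $e_0$ exists, and $e_0=\inf_Te_T$.
\item[(b)] $e_T$ is continuous in $T$. In fact $r^{-2}e_T\le e_{rT}\le r^2e_T$ for all $r\ge1$.
\item[(c)] $e_T$ has a limit as $T\to\infty$, and
\begin{equation}\label{limit}
\lim_{T\to\infty}e_T=\inf_{f\in\CC_\infty}\liminf_{L\to\infty}\frac{\EE^{\rm F}_{-L,L}(f)}{2L}.
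\end{equation}
\item[(d)] If $F$ is lower semicontinuous on $[0,1]$, then $e_\infty$ has a minimizer $\phi_T$ in
$\CC_T$, with $\phi_T\le1$.
\item[(e)] If $F$ is differentiable on an open interval containing $(0,1]$, then such a minimizer is
twice differentiable, with
\begin{equation}\label{EL}
\phi_T''(x)=\tfrac12F'(\phi_T(x))+(v*\varphi[\phi_T])(x),
\end{equation}
at every $x$ where $\phi_T(x)>0$. If $e_T=e_0$ and $\phi_T\not\equiv0$, this includes every
$x\in(0,T)$.
\item[(f)] If $F$ is convex on $[0,\infty)$, the minimizer $\phi_T$ is unique, and the infimum in
(\ref{limit}) is attained by the constant $t_0\in(0,1]$ that minimizes $F(t)+mt^2$ over $t\ge0$.
\end{enumerate}}

\head{Corollary 1 (Ground states).} {\it (i) If $f\in\CC_T$ and $e_\infty(f)=e_0$, then $\varphi[f]$
is an infinite volume ground state. (ii) If $F$ is convex on $[0,\infty)$ and
$e_0=\lim_{T\to\infty}e_T$, then the constants $\pm t_0$ are infinite volume ground states.}

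\head{Remark.} These are Theorem 1 and Corollary 1 of \cite{GLL}, whose December 2007 arXiv text we
follow. As in the proof given there, convexity of $F$ is understood to include the point $t=0$. We have
made four amendments, and Section 4 shows that the statement is false if any one of them is omitted.
We drop the assertion that $\lim_Te_T$ always equals $e_0$. We claim (\ref{EL}) only where the
constraint $f\ge0$ is inactive. We assume lower semicontinuity in (d), and we assume (\ref{wall}).
Some conditions of the last two kinds are used tacitly in \cite{GLL}, and ours hold for every
continuous $F$.

\section{Proofs of the results}

For an open interval $I$, possibly $\R$, and for $f\in L^2(I)$, define
\begin{equation}\label{W}
W_I(f)=2\lambda\int\nu(d\alpha)\,\alpha\,\sup_{u\in H^1_0(I)}\int_I
\big[\,2fu-(u')^2-\alpha^2u^2\,\big]\,dx .
\end{equation}
Completing the square shows that the supremum equals $\int_Ifu_f$ and is attained only at $u_f$, the
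solution in $H^1_0(I)$ of $-u''+\alpha^2u=f$. Thus $W_I$ is a nonnegative quadratic form. Since
$2fu-\alpha^2u^2\le f^2/\alpha^2$, we have $W_I(f)\le m\|f\|_2^2$.

Boundary effects are measured by the interaction of an interval of length $\ell$ with its complement,
\[
\delta(\ell)=\int_0^\ell dx\int_{\R\setminus[0,\ell]}dy\;v(x-y)=\int_\R v(z)\min\{|z|,\ell\}\,dz .
\]
By dominated convergence, $\delta(\ell)/\ell\to0$ as $\ell\to\infty$. Hence every
$\psi\in H^1_{\rm loc}(\R)$ of period $P$ has an energy per unit length,
\begin{equation}\label{dens}
e(\psi)\equiv\lim_{b-a\to\infty}\frac{\EE^{\rm F}_{a,b}(\psi)}{b-a}
=\frac1P\Big[K_{(0,P)}(\psi)+\int_0^P\psi\,(v*\psi)\Big].
\end{equation}
In particular $e_\infty(f)=e(\varphi[f])$ exists, and the choice $f=0$ gives $e_T\le F(0)$.

\head{Lemma 1.} {\it
\begin{enumerate}
\item[(i)] If $I_1,I_2,\dots$ are disjoint open subintervals of $I$, then
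$W_I(f)\ge\sum_jW_{I_j}(f)$.
\item[(ii)] If $f$ does not change sign in $I$ and $|g|\le|f|$, then $W_I(g)\le W_I(f)$.
\item[(iii)] For $\phi\in H^1([a,b])$, extended by zero, and for $f\in H^1_0([0,T])$,
\[
\EE^{\rm F}_{a,b}(\phi)=K_{(a,b)}(\phi)+W_\R(\phi),\qquad
T\,e_\infty(f)=K_{(0,T)}(f)+W_{(0,T)}(f).
\]
\end{enumerate}}

\noindent{\sc Proof.} (i) A finite sum of trial functions $u_j\in H^1_0(I_j)$, each extended by zero,
is a trial function for $I$.

(ii) We may suppose $f\ge0$. Then $gu\le f|u|$, and the other two terms in (\ref{W}) are the same for
$u$ and for $|u|$.

(iii) Let $G(x)=e^{-\alpha|x|}/(2\alpha)$, the Green's function of $-d^2/dx^2+\alpha^2$ on $\R$, so
that $v=2\lambda\int\nu(d\alpha)\,\alpha\,G$. For $I=\R$ we have $u_\phi=G*\phi$, which gives the first
formula. For $I=(0,T)$ we have $u_f=G*\varphi[f]$. Indeed, this function solves the equation, and it
vanishes at $0$ and at $T$ because, like $\varphi[f]$, it is odd about both points. Therefore
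\begin{equation}\label{cell}
W_{(0,T)}(f)=\int_0^Tf\,(v*\varphi[f]).
\end{equation}
The second formula now follows from (\ref{dens}) with $\psi=\varphi[f]$, where the integrands are even
and $2T$-periodic. \qed

\medskip
Parts (i) and (iii) contain the chessboard estimate of \cite{GLL}: the energy of a juxtaposition of
functions $f_j\in H^1_0([0,T_j])$ is at least $\sum_jT_je_\infty(f_j)$.

We use one cutoff throughout. For $\phi\in H^1([a,b])$ let
$\hat\phi(x)=\min\{|\phi(x)|,\rho(x-a),\rho(b-x)\}$. At almost every point, $\hat\phi$ and its
derivative agree with one of these three functions and its derivative. Hence
\begin{equation}\label{cut}
\hat\phi\in H^1_0([a,b]),\qquad0\le\hat\phi\le|\phi|,\qquad
K_{(a,b)}(\hat\phi)\le K_{(a,b)}(\phi)+\kappa .
\end{equation}
Similarly $K_{(0,T)}(\min\{f,1\})\le K_{(0,T)}(f)$ for $f\in\CC_T$. By Lemma 1(ii) and (iii), we may
therefore restrict the infimum defining $e_T$ to functions $f\le1$.

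\medskip
\noindent{\sc Proof of Theorem 1.} (a) Put $e_*=\inf_Te_T$ and take any $\phi\in H^1([0,L])$. Let
$I_j$ be the components, finite or countable in number, of $\{x\in(0,L):\phi(x)\ne0\}$, and let $Z$ be
the rest of $(0,L)$. The function $\hat\phi$ vanishes on $Z$, and its restriction to $I_j$ is a
translate of an element of $\CC_{|I_j|}$. Lemma 1 and (\ref{cut}) give
\begin{align*}
\EE^{\rm F}_{0,L}(\phi)+\kappa
&\ge K_{(0,L)}(\hat\phi)+\sum_jW_{I_j}(\phi)
\ge F(0)|Z|+\sum_j\big[K_{I_j}(\hat\phi)+W_{I_j}(\hat\phi)\big]\\
&\ge F(0)|Z|+\sum_j|I_j|\,e_{|I_j|}\ \ge\ Le_* .
\end{align*}
Thus $E^{\rm D}_L\ge E^{\rm F}_L\ge Le_*-\kappa$. Conversely, given $f\in\CC_T$, use the trial function
equal to $\varphi[f]$ on $[0,nT]$ and to zero on $[nT,L]$, where $n=\lfloor L/T\rfloor$. It shows that
$E^{\rm D}_L\le\EE^{\rm F}_{0,nT}(\varphi[f])+TF(0)$, so $\limsup_LE^{\rm D}_L/L\le e_\infty(f)$.
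Taking the infimum over $f$ and $T$ proves (a).

\medskip
(b) The dilation $f\mapsto f(\cdot/r)$ maps $\CC_T$ onto $\CC_{rT}$. Change variables back to $(0,T)$
in the formula for $e_\infty$ in Lemma 1(iii). The only effect of the dilation is to multiply $(f')^2$
and $(u')^2$ by $r^{-2}$. Now
\[
r^{-2}\big[(u')^2+\alpha^2u^2\big]\le r^{-2}(u')^2+\alpha^2u^2\le(u')^2+\alpha^2u^2,
\]
and multiplying the whole quadratic part of (\ref{W}) by $r^{-2}$ multiplies the supremum by $r^2$. So
each of the three nonnegative terms of $e_\infty(f)$ changes by a factor in $[r^{-2},r^2]$.

\medskip
(c) Let $e_+$ be the right side of (\ref{limit}), and let $e_{\rm per}\ge e_+$ be the same infimum
taken over periodic $f\in\CC_\infty$ only. For $f\in\CC_\infty$ and $J=(-L,L)$, Lemma 1 and
(\ref{cut}) give
\begin{equation}\label{up}
2L\,e_{2L}\le K_J(\hat f)+W_J(\hat f)\le\EE^{\rm F}_{-L,L}(f)+\kappa .
\end{equation}
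Hence $\liminf_Te_T\le e_+$. For periodic $f$ the limit (\ref{dens}) exists, so (\ref{up}) also gives
$\limsup_Te_T\le e_{\rm per}$.

Next let $g\in\CC_T$, $g\le1$. The function $|\varphi[g]|\in\CC_\infty$ is even and $2T$-periodic. It
equals $\varphi[g]$ on $[0,T]$ and differs from it by at most $2$ elsewhere. By (\ref{dens}),
$e(|\varphi[g]|)\le e_\infty(g)+2\delta(T)/T$, so that $e_{\rm per}\le e_T+2\delta(T)/T$. Altogether,
\[
\limsup_{T\to\infty}e_T\le e_{\rm per}\le\liminf_{T\to\infty}e_T\le e_+\le e_{\rm per},
\]
and all these numbers are equal.

\medskip
(d) A minimizing sequence with $0\le f_n\le1$ is bounded in $H^1_0([0,T])$, so a subsequence converges
weakly and uniformly to some $\phi_T\in\CC_T$ with $\phi_T\le1$. Along it $\int(f_n')^2$ is lower
semicontinuous, and so is $\int F(f_n)$, by Fatou's lemma. The form $W_{(0,T)}$ is continuous on $L^2$.
Hence $e_\infty(\phi_T)\le e_T$.

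\medskip
(e) Put $U=v*\varphi[\phi_T]$, a continuous function. By (\ref{cell}), for $\eta\in H^1_0([0,T])$,
\begin{equation}\label{polar}
W_{(0,T)}(\phi_T+\eta)=W_{(0,T)}(\phi_T)+2\int_0^TU\eta+W_{(0,T)}(\eta).
\end{equation}
If $\eta$ is smooth with compact support in $\{\phi_T>0\}$, then $\phi_T+\eps\eta\in\CC_T$ for small
$|\eps|$. When $F'$ is continuous, differentiation at $\eps=0$ gives (\ref{EL}) in the sense of
distributions on $\{\phi_T>0\}$. The right side is continuous, so $\phi_T$ is $C^2$ there. For
discontinuous $F'$, see the Appendix.

Suppose now that $\phi_T\not\equiv0$ vanishes at some $z\in(0,T)$. By the maximum principle,
$u_{\phi_T}(z)>0$ for every $\alpha$. Hence Lemma 1(i) is strict for the subintervals $(0,z)$ and
$(z,T)$, and $Te_T>ze_z+(T-z)e_{T-z}\ge Te_0$. So $e_T\ne e_0$.

\medskip
(f) On $\CC_T$ the gradient term is strictly convex and the other two terms are convex, which gives
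uniqueness. Since $F$ is convex and decreases on $(0,1]$ from positive values to $0$, the function
$F(t)+mt^2$ decreases near $0$. It is also strictly convex, and larger for $t>1$ than at $t=1$. So it
has a unique minimum point $t_0$ in $[0,\infty)$, and $t_0\in(0,1]$.

Let $f\in\CC_\infty$ have mean $t$ on $J=(-L,L)$. Expanding $W_\R\big((f-t)1_J\big)\ge0$, we find
\[
W_\R(f1_J)\ge2t\int_J\!\int_Jf(x)v(x-y)\,dx\,dy-mt^2|J|\ge mt^2|J|-2\delta(|J|).
\]
Together with Jensen's inequality for $F$, this yields
\[
\frac{\EE^{\rm F}_{-L,L}(f)}{2L}\ge F(t)+mt^2-\frac{\delta(2L)}L
\ge F(t_0)+mt_0^2-\frac{\delta(2L)}L .
\]
By (\ref{dens}), the constant $t_0$ has energy per unit length $F(t_0)+mt_0^2$. \qed

\medskip
\noindent{\sc Proof of Corollary 1.} In both cases the candidate $\phi_0$ is periodic and
$e(\phi_0)=e_0$. Let $\eta\in H^1(\R)$ vanish outside $[a,b]$, and put
$\Delta=\EE_{a,b}(\phi_0+\eta)-\EE_{a,b}(\phi_0)$. For a large period $P$ of $\phi_0$, let
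$\psi=\phi_0+\sum_{n\in\mathbb Z}\eta(\cdot-nP)$. By (\ref{dens}),
\[
Pe(\psi)=Pe_0+\Delta+\sum_{n\ne0}\iint\eta(x)v(x-y-nP)\eta(y)\,dx\,dy .
\]
The last sum is bounded in modulus by $\|\eta\|_1\|\eta\|_\infty\int_{|z|\ge P-(b-a)}v$, which tends to
$0$ as $P\to\infty$. Since $e(\psi)\ge e_0$ by Definition 1, we get $\Delta\ge0$. \qed

\section{Examples}

The four examples below correspond to the four amendments listed in Section 2. The first two use the
model $F(t)=(1-|t|)^2$, $v(x)=\lambda e^{-|x|}$ of \cite[Section 4]{GLL}.

\medskip
\noindent{\it 1. The limit of $e_T$ can exceed $e_0$.} Take $\lambda=8$, so $m=16$. By (f),
$\lim_Te_T=16/17$. The function $f(x)=\sin(\sqrt3x)/(2\pi)$ on $[0,\pi/\sqrt3]$ satisfies
$v*\varphi[f]=4\varphi[f]$, so $e_0\le e_\infty(f)=1-\pi^{-2}<16/17$. This agrees with the transition
at $\lambda=3/2$ found in \cite{GLL}, and with the fact that Corollary 1(ii) treats $e_0=\lim_Te_T$ as
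a hypothesis.

\medskip
\noindent{\it 2. Equation (\ref{EL}) can fail on the zero set of $\phi_T$.} Let $s=\sqrt{2\lambda}$ and
$T=3\pi\sqrt{2/s}$. Suppose that (\ref{EL}) holds throughout $(0,T)$, with any value assigned to
$F'(0)$. We have $\phi_T\not\equiv0$ because $F'(0+)<0$. The potential $U=v*\varphi[\phi_T]$ solves
$-U''+U=s^2\phi_T$ with $U(0)=U(T)=0$, so $U>0$ in $(0,T)$.

Almost everywhere on the zero set of $\phi_T$ we have $\phi_T''=0$, hence $U=-F'(0)/2$, and hence
$U''=0$. But $U''=U>0$ at interior zeros of $\phi_T$, so the zero set has measure zero. Therefore
$w=\phi_T+iU/s$ solves $-w''+\mu^2w=1$ with $\mu^2=1-is$ and $w(0)=w(T)=0$, which gives
\[
w(T/2)=\frac1{1-is}\Big[1-\frac1{\cosh(\mu T/2)}\Big].
\]
As $s\to\infty$ we have $\mu T/2\to\frac{3\pi}2(1-i)$, so $s\,w(T/2)\to i-1/\sinh\frac{3\pi}2$. Thus
$\phi_T(T/2)<0$ for large $\lambda$, a contradiction.

\medskip
\noindent{\it 3. Without lower semicontinuity there may be no minimizer.} Let $F(0)=2$, $F(t)=1$ for
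$0<|t|<1$, and $F(t)=0$ for $|t|\ge1$. Take $T=1$. A function in $\CC_1$ that reaches the value $1$ has
$\int(f')^2\ge4$, and any other has $K_{(0,1)}(f)>1$. So $e_\infty>1$ on $\CC_1$, whereas
$e_\infty(\eps\sin\pi x)\to1$ as $\eps\downarrow0$.

\medskip
\noindent{\it 4. Without (\ref{wall}), $e_0$ may not exist.} Let $F(0)=1$, $F(t)=(1-|t|)^2/t^2$ for
$t\ne0$, and $m<1$. Every nonzero $\phi\in H^1_0([0,L])$ has
$K_{(0,L)}(\phi)\ge2\int_0^{\max|\phi|}\sqrt{F(t)}\,dt=\infty$. So $E^{\rm D}_L=L$, while the constant
$1$ gives $E^{\rm F}_L\le mL$.

\section{Discussion and relation to earlier work}

We obtained the ground state energy from two properties of the form (\ref{W}): it is monotone in the
domain, and it is monotone on functions of one sign. The first replaces the reflection inequality and
the induction of \cite{GLL}. The second replaces the sign analysis of a sum over images. Profiles with
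infinitely many nodes, and competitors with large boundary values, need no separate treatment. Complete
monotonicity of $v$ enters only through the positivity of the weights in (\ref{W}). The evenness of $F$
is essential, as it is in \cite{GLL}. We have not tried to classify all infinite volume ground states.

The theorem is due to Giuliani, Lebowitz and Lieb. So is the plan of cutting a profile at its nodes and
comparing each piece with its alternating repetition. The truncation at $1$, the direct method in (d),
and the use of dilations in (b) and of convexity in (f) also come from \cite{GLL}.

Our main tool is old as well. Monotonicity of Green's functions under the insertion of Dirichlet
conditions is a standard device in spectral theory \cite{RS} and in constructive field theory
\cite{GRS}. Its close relation to reflection positivity across a single hyperplane was noted by Glimm
and Jaffe \cite{GJ}; see also \cite{JR}. In pattern formation, M\"uller \cite{Mu} reduced a
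Coulomb-type problem to a problem on one cell, and Alberti, Choksi and Otto \cite{ACO} localized the
Ohta--Kawasaki energy by means of dual formulations and boundary conditions on the field. What we add
is the observation that bracketing at all the nodes at once, separately for each $\alpha$, is exact on
the alternating profiles and so proves the theorem of \cite{GLL}. We have not found this argument in
the literature.

Other proofs of periodicity that avoid chessboard estimates concern different functionals. Frank and
Lieb \cite{FL} treat a sharp interface Coulomb model. De Luca, Pini, Ponsiglione and Santilli
\cite{DPPS} treat screened point charges by means of the Cohn--Kumar theorem. Reggiani \cite{R1,R2}
proves the optimality of lamellae for sharp interface Coulomb and Yukawa energies in higher dimensions,
using comparison kernels and calibrations. These results do not cover a diffuse interface with a
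general $F$ and a general mixture of exponentials.

\appendix
\section{The Euler--Lagrange equation for discontinuous $F'$}

Here $F$ is only assumed differentiable near $(0,1]$. Write $\phi=\phi_T$, $U=v*\varphi[\phi]$ and
$\Omega=\{\phi>0\}$.

For $\zeta\in C_c^\infty((0,T))$ and small $|\eps|$, the function $\phi(x+\eps\zeta(x))$ lies in
$\CC_T$. Change variables in its local energy, use (\ref{polar}), and differentiate at $\eps=0$. This
gives $\int[(\phi')^2-F(\phi)]\zeta'+2\int U\phi'\zeta=0$, that is, the du Bois-Reymond identity
\begin{equation}\label{first}
\phi'(x)^2=F(\phi(x))+2\int_0^xU\phi'+{\rm const}\qquad\text{a.e.}
\end{equation}
So on $\Omega$, $|\phi'|$ agrees almost everywhere with a continuous function $p$.

Fix $x_0\in\Omega$. Put $t=\phi(x_0)$, $c=\frac12F'(t)+U(x_0)$ and
$R(\tau)=F(\tau)-F(t)-F'(t)(\tau-t)$. We must show that $\phi''(x_0)=c$. On a short interval $J$ near
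$x_0$, let $q$ be the polynomial with $q''=c$ that equals $\phi$ at both ends of $J$, and let
$\eta=(q-\phi)1_J$. We have $\int_J[(q')^2-(\phi')^2]=-2c\int\eta-\int(\eta')^2$. Comparing the
energies of $\phi$ and $\phi+\eta$ by means of (\ref{polar}), we obtain
\[
\int_J(\eta')^2\le\int_J\big[R(q)-R(\phi)+2(U-U(x_0))\eta\big]+m\int_J\eta^2 .
\]
The last term is at most $m|J|^2\int(\eta')^2$. Hence, as both ends of $J$ tend to $x_0$,
\begin{equation}\label{comp}
\int_J(\phi'-q')^2=o\Big(|J|\,\big[\sup_J|\phi-t|+|J|^2\big]\Big).
\end{equation}

{\it Case $p(x_0)>0$.} If $\phi$ takes equal values at the ends of $J$, then $q'=O(|J|)$, and the left
side of (\ref{comp}) is $(p(x_0)^2+o(1))|J|$. This is impossible for $J$ close to $x_0$. So $\phi$ is
injective, hence monotone, near $x_0$, and $\phi'=\pm p$ there with a fixed sign. Thus $\phi$ is $C^1$
near $x_0$, and differentiating (\ref{first}) gives $\phi''(x_0)=c$. At the zeros of $p$, clearly,
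$\phi'$ exists and vanishes. It follows that $\phi\in C^1(\Omega)$, with $|\phi'|=p$ everywhere in
$\Omega$.

{\it Case $p(x_0)=0$.} Translate $x_0$ to $0$ and let $M=\max_{[0,h]}|\phi'|$. By (\ref{first}), as
$h\downarrow0$,
\begin{equation}\label{crit}
\phi'(x)^2=2c\,(\phi(x)-t)+o(hM)\qquad\text{uniformly for }0\le x\le h .
\end{equation}
Since $|\phi-t|\le hM$ on $[0,h]$, this gives $M=O(h)$, and so $\phi(x)-t=O(x^2)$. For $J=[0,h]$,
(\ref{comp}) and the Schwarz inequality now give $\sup_J|\phi-q|=o(h^2)$.

Write $q(x)=t+b_hx+cx^2/2$. Evaluating at $x=\eps h$ shows that $\limsup_h|b_h|/h\le C\eps$ for every
$\eps\in(0,1)$, with $C$ independent of $\eps$. So $b_h=o(h)$, and
$\phi(h)-t=q(h)-t=ch^2/2+o(h^2)$. By (\ref{crit}), $\phi'(h)^2=c^2h^2+o(h^2)$. If $c\ne0$, then
$\phi'$ has no zero just to the right of $0$, so it has the sign of $\phi(h)-t$, which is the sign of
$c$. Whether or not $c=0$, we conclude that $\phi'(h)=ch+o(h)$. The same argument applies to the left
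of $0$, and therefore $\phi''(x_0)=c$. \qed

\end{document}
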